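# The N-CUSUM rule under correlated noise: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Rodosthenous and Hadjiliadis (2015) state that the minimum of $N$ one-channel CUSUM rules detects the first of $N$ Brownian change-points with asymptotically bounded excess delay, for every nonsingular noise correlation. This statement is false, so it has no proof at full strength: the rule can be slower than optimal by an arbitrarily large factor. We give a short, self-contained proof of a corrected theorem. It allows the same random correlations and partially known drifts, and its bound has one extra term, which is sharp. For constant correlations, the published conclusion holds if and only if some channel of weakest drift is uncorrelated with all the others.

## 1. Setting and results

### The problem

We use the model of [9]. We observe $\xi=(\xi^1,\dots,\xi^N)$, with natural filtration $(\mathcal F_t)$. For change-points $\mathbf s\in[0,\infty]^N$, under $P_{\mathbf s}$,
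$$d\xi^i_t=\mu_i\mathbf 1_{\{t\ge s_i\}}\,dt+dw^i_t,\qquad d\langle w^i,w^j\rangle_t=(\Sigma_t)_{ij}\,dt .$$
The $w^i$ are standard Brownian motions, and $\Sigma_t$ is a predictable nonsingular correlation matrix. Since $\Sigma$ is the derivative of the quadratic covariation of $\xi$, we may take it to be $(\mathcal F_t)$-predictable.

Write $P_\infty$ for the law with no change. As in [9], $P_{\mathbf s}$ has the Girsanov density
$$\exp\Big(\int_0^t\theta^\top\Sigma^{-1}d\xi-\frac12\int_0^t\theta^\top\Sigma^{-1}\theta\,dv\Big)$$
with respect to $P_\infty$ on $\mathcal F_t$, where $\theta$ is the drift vector.

The drift $\mu=\mu_1>0$ is known. There are known bounds $\mu\le a_i\le\mu_i\le b_i$, with $a_1=b_1=\mu$. Order the channels so that $a_i=\mu$ exactly when $i\le k$. With $s=\min_i s_i$, the worst-case delay and its optimal value are
$$J(T)=\sup_{\mathbf s:\,s<\infty}\operatorname{ess\,sup}E_{\mathbf s}[(T-s)^+\mid\mathcal F_s],\qquad V(\gamma)=\inf\{J(T):E_\infty T\ge\gamma\},$$
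where $T$ ranges over $(\mathcal F_t)$-stopping times. Unless stated otherwise, limits are as $\gamma\to\infty$.

The *chart* on a process $\eta$, with parameters $a,h>0$, computes
$$u_t=a\eta_t-a^2t/2,\qquad y_t=u_t-\min_{v\le t}u_v,$$
and raises an alarm when $y$ first reaches $h$. Set
$$g(x)=e^x-x-1,\qquad A=2g(h)/a^2,\qquad D=2g(-h)/a^2 .$$

The *$N$-CUSUM rule* $T_\gamma$ is the first alarm among the charts on $\xi^i$ with parameters $(a_i,h_i)$. The thresholds prescribed in [9] are any solution of
$$D_1=\dots=D_N,\qquad (1-\delta)A_1=K\gamma, \tag{1}$$
where
$$K=\sum_{i\le k}\Big(\frac{2b_i}{\mu}-1\Big),\qquad \delta=\sum_{j>k}\Big(\frac{2b_j}{a_j}-1\Big)\frac{A_1}{A_j}.$$
For known drifts $K=k$, and for equal known drifts $K=N$.

The main result of [9] (Theorems 4.1–4.3) asserts that, **for every $\Sigma$,**
$$\limsup\,[J(T_\gamma)-V(\gamma)]\le\frac2{\mu^2}\log K. \tag{$*$}$$

### Previous results

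For $N=1$, CUSUM is exactly optimal (Beibel [2], Shiryaev [8]). Moustakides [6] and Chronopoulou and Fellouris [3] extended this to more general continuous processes, with time measured by accumulated information.

For independent channels, Hadjiliadis, Zhang and Poor [4] proved that the $N$-CUSUM rule has bounded excess delay, with the bound $(2/\mu^2)\log N$ for equal drifts. Their proof uses series expansions of drawdown distributions.

The paper [9] gives upper bounds on $J(T_\gamma)$ for all correlations, and these bounds are true. Its lower bound on $V$ is false; Section 6 locates the error. I know of no earlier correction.

### What is new

**Theorem 1 (counterexample).** *For every $N\ge2$, all admissible drifts and every $\sigma\in(0,1)$, there is a constant nonsingular $\Sigma$ with*
$$\liminf J(T_\gamma)/V(\gamma)\ge\sigma^{-2}\quad\text{and}\quad J(T_\gamma)-V(\gamma)\to\infty .$$
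*Hence each of Theorems 4.1–4.3 of [9] is false.*

To state the correction, let $\kappa_i(r)\ge1$ be the essential supremum of $(\Sigma_t^{-1})_{ii}$ over $t\ge r$ and all sample paths, with respect to $dt\otimes P_\infty$. Put
$$c=\min_{i:\,\mu_i=\mu}\ \limsup_{r\to\infty}\,(\kappa_i(r)-1)\log r\ \in[0,\infty].$$

**Theorem 2 (corrected theorem).** *For every $\Sigma$, we have $E_\infty T_\gamma\ge\gamma$ and*
$$\limsup\,[J(T_\gamma)-V(\gamma)]\le\frac2{\mu^2}(\log K+c). \tag{2}$$
*For each $c\in(0,\infty)$, equality holds in some two-channel model.*

Thus $(*)$ holds with its published constant when $c=0$, and the excess delay then tends to zero if $k=1$. The condition $c=0$ holds if one weakest channel is uncorrelated with the rest, however the rest are correlated among themselves. It also holds in both explicit examples of [9, Section 2], where the correlations are at most $e^{-t}$ in absolute value.

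For a nonempty set $S$ of channels, write $\theta_S=\sum_{i\in S}\mu_ie_i$.

**Theorem 3 (constant correlations).** *Let $\Sigma$ be constant, and let $q_*=\min_{S\ne\emptyset}\theta_S^\top\Sigma^{-1}\theta_S$. Then*
$$V(\gamma)\sim\frac{2\log\gamma}{q_*},\qquad \frac{J(T_\gamma)}{V(\gamma)}\to\frac{q_*}{\mu^2}.$$
*The following are equivalent:*

1. *$(*)$ holds;*
2. *$J(T_\gamma)/V(\gamma)\to1$;*
3. *some channel with $\mu_i=\mu$ is uncorrelated with all the others.*

The proof of (2) occupies Sections 2 and 4 and is simpler than the argument of [9] in three ways.

- One sum of martingales replaces three separate false-alarm propositions, so all the drift cases are handled together.
- The lower bound uses the whole likelihood ratio. It needs no Cholesky factorisation or enlargement of the filtration.
- Jensen's inequality replaces the auxiliary CUSUM truncation and the Lagrangian comparison.

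No optimality theorem for CUSUM is assumed, even for $N=1$.

## 2. The delay of the N-CUSUM rule

Let $u$ be a continuous semimartingale and $y=u-\min u$. The running minimum moves only when $y=0$. So for $f\in C^2$ with $f'(0)=0$, Itô's formula reads
$$df(y)=f'(y)\,du+\tfrac12f''(y)\,d\langle u\rangle. \tag{3}$$

**Lemma 4.** *Consider charts on processes of the form $d\eta=\beta_t\,dt+dw$, where the $w$ are standard Brownian motions in a common filtration, with arbitrary dependence.*

*(a) Let $\tau$ be a stopping time no later than the alarm of a chart. If $\beta\ge a$ on $[s,\tau)$, then $E[(\tau-s)^+\mid\mathcal F_s]\le D$.*

*(b) Take finitely many charts, each with $\beta\equiv0$ or $\beta\equiv a$. Put $B_i=A_i$ in the first case and $B_i=D_i$ in the second. Let $\tau$ be the first alarm, capped at $n\in(0,\infty]$. Then*
$$\frac1{E\tau}\le\frac1n+\sum_i\frac1{B_i}.$$

*Proof.* By (3), the drifts of $g(y)$ and $g(-y)$ are respectively
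$$\frac{a^2}2+a\beta(e^y-1)\qquad\text{and}\qquad\frac{a^2}2+a(\beta-a)(1-e^{-y}).$$

(a) On $[s,\tau)$, the process $g(-y)$ stays in $[0,g(-h)]$ and has drift at least $a^2/2$. Optional stopping gives $\frac{a^2}2E[(\tau\wedge t-s)^+\mid\mathcal F_s]\le g(-h)$. Let $t\to\infty$.

(b) Let $\lambda$ be the right-hand side, and set
$$R_t=\frac tn+\sum_i\frac{g(\pm y^i_t)}{g(\pm h_i)},$$
with the plus signs for charts with $\beta\equiv0$ and the minus signs for the others. Then $R\ge0$, $R_0=0$, and $R_t-\lambda t$ is a local martingale. We may assume $E\tau<\infty$. Since $R_\tau\ge1$, localisation and Fatou's lemma give $1\le ER_\tau\le\lambda E\tau$. ∎

Part (a) is the standard CUSUM estimate, as in [9, Proposition 3.1]. Part (b) streamlines the summation in [9, Proposition 3.2]. Its false-alarm case is an instance of the principle that averages of e-detectors are e-detectors [7].

If $A\to\infty$ with $a$ bounded away from $0$ and $\infty$, then $h=\log(a^2A/2)+o(1)$, and so
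$$D=\frac2{a^2}\Big(\log\frac{a^2A}2-1\Big)+o(1). \tag{4}$$
Define
$$\Lambda(\gamma)=\frac2{\mu^2}\Big(\log\frac{\mu^2\gamma}2-1\Big).$$

**Proposition 5.** *We have $E_\infty T_\gamma\ge\gamma$ and, uniformly in $\Sigma$,*
$$J(T_\gamma)=\Lambda(\gamma)+\frac2{\mu^2}\log K+o(1).$$

*Proof.* By (1), $0\le\delta<1$ and $A_1=\dots=A_k$. Also $K\ge k$. Hence
$$\gamma\sum_i\frac1{A_i}\le\frac{(1-\delta)(k+\delta)}{k}\le1,$$
and Lemma 4(b) gives $E_\infty T_\gamma\ge\gamma$.

Lemma 4(a), applied to a channel that changes first, gives $J(T_\gamma)\le D_1$. Lemma 4(b), applied with $\mathbf s=(0,\infty,\dots,\infty)$, gives
$$J(T_\gamma)\ge(1/D_1+1/\gamma)^{-1}\ge D_1-D_1^2/\gamma .$$

Finally, $A_1\ge K\gamma$ forces $h_1\to\infty$. For $j>k$, the equality $D_j=D_1$ gives $h_j/h_1\to a_j^2/\mu^2>1$, so $A_1/A_j\to0$. Thus $\delta\to0$ and $A_1\sim K\gamma$. Now apply (4). ∎

The upper bounds $\mu_i\le b_i$ were never used. One may therefore put $b_i=a_i$ in (1) even when the drifts are unknown, which improves $K$ to $k$.

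## 3. The counterexample

*Proof of Theorem 1.* Let every off-diagonal entry of $\Sigma$ equal
$$\rho=\frac{\sigma^2/N-1}{N-1}.$$
The eigenvalues of $\Sigma$ are $\sigma^2/N$ and $1-\rho$, so it is a nonsingular correlation matrix. Being constant, it satisfies the Novikov condition of [9].

The process $\eta=(\xi^1+\dots+\xi^N)/\sigma$ has quadratic variation $t$. Its drift is zero before the first change and at least $\mu/\sigma$ afterwards, whatever the other change-points are.

Run the chart on $\eta$ with $a=\mu/\sigma$ and $A=\gamma$. By Lemma 4, it meets the false-alarm constraint and has worst-case delay at most $D$. By (4),
$$V(\gamma)\le(\sigma^2+o(1))\frac{2\log\gamma}{\mu^2}.$$
But $J(T_\gamma)\sim2\mu^{-2}\log\gamma$ by Proposition 5. ∎

For example, with two channels and correlation $-3/4$, a single chart on the sum has asymptotically half the delay of the $2$-CUSUM rule.

## 4. The lower bound and the corrected theorem

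For $i\in S$, the Cauchy–Schwarz inequality and $(\Sigma_t)_{ii}=1$ give
$$\mu^2\le\mu_i^2=(\theta_S^\top\Sigma_t^{-1}\,\Sigma_te_i)^2\le\theta_S^\top\Sigma_t^{-1}\theta_S. \tag{5}$$

**Proposition 6.** *Fix $S\ne\emptyset$ and $0\le r<\gamma$. Suppose that $q_t:=\theta_S^\top\Sigma_t^{-1}\theta_S\le Q<\infty$ almost surely, for almost every $t\ge r$. Then*
$$V(\gamma)\ge\frac{\mu^2}{Q}\,\Lambda(\gamma-r).$$

The weighting of change-points by a running maximum in the proof below is due to Moustakides [6].

*Proof.* Write $E=E_\infty$. Take $T$ with $ET\ge\gamma$ and $d=J(T)<\infty$. We use only the scenarios in which the channels in $S$ change at a common time $s\ge r$ and the others never change.

Replacing $T$ by $(T\vee r)\wedge n$ does not increase the delay in these scenarios. Letting $n\to\infty$, it is therefore enough to prove
$$d\ge\frac{\mu^2}Q\Lambda(ET-r)$$
for bounded $T\ge r$ with $ET>r$ whose conditional delays in these scenarios are at most $d$.

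For $t\ge r$, put
$$u_t=\int_r^t\theta_S^\top\Sigma_v^{-1}d\xi_v-\frac12\int_r^tq_v\,dv,\qquad L_t=e^{u_t},\qquad M_t=\max_{r\le v\le t}\frac1{L_v},$$
and let $y_t=\log(L_tM_t)=u_t-\min_{r\le v\le t}u_v$. Since $q$ is bounded, the supremum of $|u|$ over any bounded interval has all exponential moments. All the local martingales below are therefore martingales.

*Step 1: average over the change time.* A change at $s$ has density $L_t/L_s$ at times $t\ge s$. The delay bound thus says
$$E\Big[\int_s^\infty L_t\mathbf 1_{\{t<T\}}dt\,\Big|\,\mathcal F_s\Big]\le d\,L_s\mathbf 1_{\{s<T\}}=d\,E[L_T\mathbf 1_{\{s<T\}}\mid\mathcal F_s].$$
Apply this at $s=t_j=r+j2^{-m}$. Multiply by the nonnegative $\mathcal F_{t_j}$-measurable weight $\Delta_j=M_{t_j}-M_{t_{j-1}}$, where $\Delta_0=1$. Take expectations and sum over $j\ge0$. Since $\sum_{t_j\le t}\Delta_j\uparrow M_t$ as $m\to\infty$, we obtain
$$E\int_r^Te^{y_t}dt\le d\,z,\qquad\text{where } z=Ee^{y_T}. \tag{6}$$

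*Step 2: Itô and Jensen.* By (3), $f(y)$ has drift $\frac12(f''-f')(y)\,q$. Taking $f=g$, for which $f''-f'=1$, and using (5),
$$z\ge Eg(y_T)=\frac12E\int_r^Tq_t\,dt\ge\frac{\mu^2}2(ET-r). \tag{7}$$
Now take $f(y)=(y-1)e^y$, for which $f''-f'=e^y$. Jensen's inequality for the convex function $x(\log x-1)$, followed by (6), gives
$$z(\log z-1)\le Ef(y_T)=-1+\frac12E\int_r^Te^{y_t}q_t\,dt\le\frac Q2\,d\,z .$$
Divide by $z$ and insert (7). ∎

*Proof of (2).* Assume $c<\infty$, and let $i$ attain the minimum defining $c$. Apply Proposition 6 with $S=\{i\}$, $r=\gamma/\log\gamma$ and $Q=\mu^2\kappa_i(r)$. We have $\Lambda(\gamma-r)=\Lambda(\gamma)+o(1)$ and $\log r\sim\log\gamma$. Using $1/\kappa\ge1-(\kappa-1)$, we get
$$V(\gamma)\ge\frac{\Lambda(\gamma-r)}{\kappa_i(r)}\ge\Lambda(\gamma)-\frac{2c}{\mu^2}-o(1). \tag{8}$$
Subtract this from the formula in Proposition 5. ∎

The published constant also survives if the correlation is included in the worst case.

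**Corollary 7.** *Let $\mathcal C$ be any family of correlation processes containing the identity matrix. Replace $J$ by its supremum over $\mathcal C$, and impose the false-alarm constraint for every member of $\mathcal C$. Then $(*)$ holds for this problem.*

*Proof.* Proposition 5 is uniform in $\Sigma$. The optimal value is at least its value for $\Sigma=I$, which is at least $\Lambda(\gamma)$ by Proposition 6 with $S=\{1\}$ and $r=0$. ∎

## 5. Sharpness

### Equality in Theorem 2

Fix $c\in(0,\infty)$. Take two known drifts $\mu_2>\mu_1=\mu$, so that $K=1$, and the correlation
$$\rho_t=-\sqrt{c/\log(t+e^{2c})}.$$
Since $\kappa_1(r)=1/(1-\rho_r^2)$, this model has the prescribed value of $c$.

Let $n=\gamma\log\gamma$ and
$$d\eta_t=\frac{d\xi^1_t-\rho_t\,d\xi^2_t}{\sqrt{1-\rho_t^2}}.$$
Then $\eta$ has quadratic variation $t$ and is driftless under $P_\infty$. On $[s_1,n]$ its drift is at least $a=\mu/\sqrt{1-\rho_n^2}$, because $\rho_t$ is negative and $|\rho_t|$ decreases.

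For large $\gamma$, let $\tau$ be the earliest of:

- the alarm of the chart on $\eta$ with this $a$ and $1/A=1/\gamma-2/n$;
- the alarm of the chart on $\xi^2$ with parameter $\mu_2$ and $A=n$;
- the time $n$.

By Lemma 4, $E_\infty\tau\ge\gamma$, and $J(\tau)$ is at most the larger of the two values of $D$. By (4), these values are
$$(1-\rho_n^2)\Lambda(\gamma)+o(1)=\Lambda(\gamma)-\frac{2c}{\mu^2}+o(1)\qquad\text{and}\qquad\frac{2+o(1)}{\mu_2^2}\log\gamma .$$
The first is eventually the larger. Together with (8) and Proposition 5, this gives $J(T_\gamma)-V(\gamma)\to2c/\mu^2$. ∎

### Proof of Theorem 3

Proposition 6, with $r=0$ and a minimising set $S$, gives $V(\gamma)\ge(2/q_*)\log\gamma-O(1)$.

For the matching upper bound we use a moving-window chi-square rule, a classical type of detector (see [1, 5]). Fix $\varepsilon>0$ and put
$$n=\Big\lceil\sqrt{(2+\varepsilon)\log\gamma/q_*}\Big\rceil,\qquad x=\sqrt{nN}+\sqrt{2\log(2\gamma)},$$
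so that $x^2\sim2\log\gamma$. Cut time into blocks of length $n$, and define
$$X_j=n^{-1/2}\Sigma^{-1/2}(\xi_{jn}-\xi_{(j-1)n}),\qquad W_m=(X_{m-n+1},\dots,X_m)\in\mathbb R^{nN}.$$
Under every $P_{\mathbf s}$, the $X_j$ are independent Gaussian vectors with identity covariance. Let $T=mn$, where $m\ge n$ is the first index with $|W_m|\ge x$.

*False alarms.* A standard Gaussian vector $G\in\mathbb R^\ell$ satisfies the concentration bound $P(|G|\ge\sqrt\ell+v)\le e^{-v^2/2}$ for $v\ge0$. So $P_\infty(|W_m|\ge x)\le1/(2\gamma)$, and a union bound gives $P_\infty(T\le t)\le t/(2\gamma)$. Hence
$$E_\infty T\ge\int_0^{2\gamma}\Big(1-\frac t{2\gamma}\Big)dt=\gamma .$$

*Delay.* Consider a window of $n$ blocks that starts at or after the first change $s$. In all but at most $N$ of its blocks, the drift is a constant vector $\theta_S$ with $S\neq\emptyset$. Therefore
$$|E_{\mathbf s}W_m|^2\ge(n-N)nq_*\sim(2+\varepsilon)\log\gamma .$$
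Projecting $W_m$ onto the direction of its mean gives
$$P_{\mathbf s}(|W_m|<x)\le p:=\Phi\big(x-\sqrt{(n-N)nq_*}\big)\to0,$$
where $\Phi$ is the standard normal distribution function.

Take consecutive disjoint windows, beginning at the first block boundary at or after $s$. They are independent of each other and of $\mathcal F_s$, and each has length $n^2$. Thus
$$J(T)\le n+\frac{n^2}{1-p}\sim\frac{(2+\varepsilon)\log\gamma}{q_*}.$$
Letting $\varepsilon\downarrow0$ proves the formula for $V$. Proposition 5 then gives the limit of the ratio.

*The equivalences.* Statement 3 gives $c=0$, and so statement 1 by Theorem 2. Statement 1 implies statement 2, because $V(\gamma)\le J(T_\gamma)$ and $V(\gamma)\to\infty$.

Statement 2 gives $q_*=\mu^2$. Then (5) is an equality for a minimising $S$ and any $i\in S$, so $\mu_i=\mu$ and $\theta_S=\mu\Sigma e_i$. A second element $j\in S$ would have $\Sigma_{ji}=\mu_j/\mu\ge1$, which is impossible in a nonsingular correlation matrix. Hence $S=\{i\}$ and $\Sigma e_i=e_i$, which is statement 3. ∎

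For general random $\Sigma$, we have shown only that $c=0$ is sufficient for $(*)$. We do not claim that it is necessary.

## 6. The error in the published proof

Proposition 3.6 of [9] claims that $V(\gamma)$ is at least the optimal delay for channel 1 observed alone. Its proof factors the likelihood ratio as $e^{u^{(1)}}\mathcal E(B^{(1)})$, where the first factor is the likelihood ratio of channel 1. It evaluates this product at a truncation of an arbitrary rule $T$. It then removes the second factor by conditioning on $\mathcal F_s$ together with the path of channel 1.

That step treats the stopped values of $u^{(1)}$ and $y^{(1)}$ as measurable for the conditioning $\sigma$-field. They need not be, since $T$ may depend on the other channels after time $s$. The rule of Section 3 does depend on them: it uses them to cancel noise in channel 1. Its delay violates the claimed proposition.
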